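\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\vin}{\varphi_{\mathrm{int}}}
\newcommand{\vout}{\varphi_{\mathrm{ext}}}
\newcommand{\dH}{\,\mathrm d\mathcal H^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}

\title{A short construction of steady ring-shaped vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyer and Seis proved that the two-phase Euler equations, with or without surface tension, admit thin travelling rings bounded by a vortex sheet. We give a short, self-contained proof of their theorem, including the smoothness, the asymptotic formulas and the local uniqueness. The outer flow is computed on an annulus with a nonlocal boundary condition, so that no singular integral has to be estimated. The rings are then the zeros of one smooth map, to which the ordinary implicit function theorem applies. The argument also gives explicit error terms, and it shows that uniqueness needs neither a bound on the speed nor a symmetry of the cross-section.
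\end{abstract}

\section{Introduction}

This paper deals with vortex rings in an ideal incompressible fluid whose core is empty or filled with a second fluid. An air ring travelling through water is the standard example. The two phases slide along each other, so the surface of the ring carries a vortex sheet, and its shape has to be found together with the flow.

For a single fluid, the existence theory begins with Hill's sphere \cite{Hill}, Fraenkel's thin rings \cite{Fraenkel} and Norbury's thick ones \cite{Norbury}. The speed of a thin ring was computed formally by Kelvin \cite{Kelvin} for a uniform core and by Hicks \cite{Hicks} for a hollow one, and Moore and Saffman \cite{MooreSaffman} included surface tension. A recent variational derivation for one fluid is given in \cite{AbeWoo}. Thin rings bounded by a vortex sheet were first constructed by Meyer and Seis \cite{MS}. Later work on the same model treats nearly spherical bubbles \cite{MNS,GNS} and excludes thick bubble rings at low Weber numbers \cite{HanSeis}.

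Our aim is to reprove the main result of \cite{MS}. The only proof known to us is the original one, which solves an integral equation on the unknown interface. It needs Sobolev estimates for shape-dependent singular kernels, based on Calder\'on commutators. It also needs bounds for remainders that are not smooth in the aspect ratio, and these are carried through a Lyapunov--Schmidt reduction. We avoid these steps. Our tools are the Dirichlet problem on a disc and an annulus, the maximum principle, the classical Green's function and the implicit function theorem.

\subsection{The physical model}

Two fluids with densities $\rho_{\rm int}\ge0$ and $\rho_{\rm ext}>0$ obey the incompressible Euler equations. The interface moves with their common normal velocity, and the pressure jumps across it by the surface tension $\bar\sigma\ge0$ times the sum of the principal curvatures. We look for axisymmetric rings without swirl that translate at a constant speed $\bar W$. The outer fluid is irrotational and at rest at infinity. The inner vorticity is proportional to the distance from the axis.

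We prescribe the area $\pi\bar\eps^2$ of the cross-section, the distance $R$ of its centroid from the axis, and the circulations $\Gamma_{\rm int}$ and $\Gamma_{\rm ext}>0$ on the two sides of the sheet. This leaves three dimensionless numbers,
\[
\eps=\frac{\bar\eps}{R},\qquad
\rho=\frac{\rho_{\rm int}\Gamma_{\rm int}^2}{16\pi^2\rho_{\rm ext}\Gamma_{\rm ext}^2},\qquad
\beta=\frac{2\bar\eps\bar\sigma}{\rho_{\rm ext}\Gamma_{\rm ext}^2}.
\]
The Weber number is $2/\beta$. In informal terms, the theorem says that for small $\eps$, under the assumptions on $\beta$ stated below, there is exactly one ring with a nearly circular cross-section, and that its speed obeys the Kelvin--Hicks law
\[
\bar W=\frac{\Gamma_{\rm ext}}{4\pi R}\Big(\log\frac{8R}{\bar\eps}-\frac12+4\pi^2\rho+2\pi^2\beta+o(1)\Big).
\]

\subsection{The overdetermined problem}

We use the formulation of \cite[Section 1]{MS}. Place the origin of the meridional plane at the centroid of the cross-section $\Omega$ and measure lengths in units of $\bar\eps$. Set
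\[
r=1+\eps x_1,\qquad \HH=\{x\in\R^2:r>0\},\qquad L=-\Div(r^{-1}\nabla\,\cdot\,).
\]
Let $n$ be the outer normal and $\kappa$ the curvature of $\de\Omega$. We write $\de_n^-$ and $\de_n^+$ for the derivatives along $n$ taken from inside and outside. The inner stream function solves
\begin{equation}\label{int}
L\vin=4r\ \text{ in }\Omega,\qquad \vin=0\ \text{ in }\HH\setminus\Omega .
\end{equation}
The outer one, with speed $W=R\bar W/\Gamma_{\rm ext}$ and flux constant $\gamma$, solves
\begin{gather}
L\vout=0\ \text{ in }\HH\setminus\de\Omega,\qquad
\vout=\frac W2r^2+\gamma\ \text{ on }\de\Omega,\label{ext}\\
\int_{\de\Omega}r^{-1}\de_n^+\vout\dH=-1,\label{circ}\\
\vout=0\ \text{ on }\de\HH,\qquad
\lim_{r\to0}\frac{|\nabla\vout|}{r}<\infty,\qquad
\lim_{|x|\to\infty}\frac{|\nabla\vout|}{r}=0.\label{far}
\end{gather}
In terms of
\[
\lambda=r^{-1}\de_n^-\vin,\qquad \mu=r^{-1}(\de_n^--\de_n^+)\vout,\qquad h=\kappa+\eps\,\frac{n\cdot e_1}{r},
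\]
the pressure law becomes the jump condition
\begin{equation}\label{jump}
\rho\lambda^2-\mu^2+\beta h=\nu\quad\text{on }\de\Omega,
\end{equation}
with an unknown Bernoulli constant $\nu$. Solutions are understood classically: the stream functions are continuous on $\overline\HH$, of class $C^2$ in $\HH\setminus\de\Omega$, and of class $C^1$ up to $\de\Omega$ from each side.

\subsection{The perturbative setting}

Let $B$ be the unit disc. For $\theta:\de B\to[-\frac12,\frac12]$, let $\Omega=\Omega_\theta$ be the domain bounded by the curve $y\mapsto(1+\theta(y))y$. Our normalisation reads
\begin{equation}\label{norm}
|\Omega_\theta|=\pi,\qquad \int_{\Omega_\theta}x\dd x=0 .
\end{equation}
Fix $\rho\ge0$ and put $m=8\rho+\frac1{2\pi^2}$. We assume that $\beta=\beta_\eps$ either vanishes identically, or is a positive $C^1$ function of $\eps>0$ with
\begin{equation}\label{beta}
\lim_{\eps\to0}\frac1{\beta_\eps}\in[0,\infty)\setminus\Big\{\frac3m,\frac4m,\dots\Big\},\qquad
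\lim_{\eps\to0}\eps\beta_\eps=0,\qquad \eps|\de_\eps\beta_\eps|\lesssim\beta_\eps .
\end{equation}
As pointed out in \cite{MS}, the excluded values are the bifurcation points of planar bubbles found by Wegmann and Crowdy \cite{WC}. We abbreviate
\[
\Lambda=\log\frac8\eps,\qquad \E=\eps(\beta_\eps+\Lambda),
\]
and note that $\E\to0$ as $\eps\to0$.

\begin{theorem}\label{main}
There are $\eps_0,\delta>0$ such that for each $\eps\in(0,\eps_0)$, problem \eqref{int}--\eqref{norm} has a solution $(\theta,\vin,\vout,W,\gamma,\nu)$. The function $\theta$ is smooth and even in $y_2$, and $\vin,\vout$ are smooth up to $\de\Omega_\theta$ from each side. Moreover:
\begin{enumerate}
\item The constants satisfy
\begin{align*}
W&=W_*+O(\E),\qquad W_*:=\frac1{4\pi}\Big(\Lambda-\frac12\Big)+\pi\rho+\frac{\pi\beta_\eps}2,\\
\gamma&=\frac{3\Lambda}{8\pi}-\frac{15}{16\pi}-\frac{\pi\rho}2-\frac{\pi\beta_\eps}4+O(\E),\\
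\nu&=4\rho-\frac1{4\pi^2}+\beta_\eps+O(\E).
\end{align*}
\item For every $k$, the map $\eps\mapsto\theta$, extended by $0$ at $\eps=0$, belongs to $C^1([0,\eps_0);H^k(\de B))$, and
\[
\|\theta\|_{H^k}\lesssim_k\eps\E,\qquad \|\de_\eps\theta\|_{H^k}\lesssim_k\E .
\]
\item It is the only solution of \eqref{int}--\eqref{norm} with $(1+\beta_\eps)\|\theta\|_{H^{7/2}}^2\le\delta$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{MS}, where the errors are $o(1)$. Uniqueness is asserted there among even $\theta$ with $\|\theta\|_{H^5}\le\eps^\ell$, $\ell\in(\frac12,1)$, and under an additional bound on $W$. Since $\eps(1+\beta_\eps)\to0$, all such $\theta$ are covered by part 3.

\subsection{Strategy of the proof}

From \cite{MS} we keep the splitting into an inner and an outer problem, and the use of the speed to compensate for the translation invariance of the planar limit. No result of that paper is used. The proof rests on three devices, each known in another context.

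First, we solve the outer problem only inside the circle $|x|=2$. On that circle we require the solution to agree with the potential generated by its own sheet strength. The source and target points of the Green's function then stay apart, and its kernel is smooth. Such overlapping boundary conditions were introduced in numerical hydrodynamics by Jami and Lenoir \cite{JL}.

Second, we treat $\eps\Lambda$, $1/(1+\beta)$ and $\eps(1+\beta)$ as independent parameters, in which the problem is smooth. For logarithms this is the method of Lanza de Cristoforis \cite{Lanza}. To allow $\beta\to\infty$, we replace the first Fourier modes of \eqref{jump} by the balance of the total force on the cross-section, from which the large term $\beta\kappa$ drops out exactly. Force balances underlie the formal theory in \cite{MooreSaffman}.

Third, we let the direction pointing away from the axis vary. Smooth dependence on this direction is the same as smoothness of $\theta$ along the circle. One function space therefore suffices for all $H^k$ statements. This is a version of Angenent's parameter trick \cite{Angenent}.

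\section{Preliminaries and notation}

\subsection{Notation}

Let $B_2$ be the disc of radius $2$ about the origin, $A=B_2\setminus\overline B$ and $A_\theta=B_2\setminus\overline{\Omega_\theta}$. We write $y=(\cos\alpha,\sin\alpha)$ for points of $\de B$ and regard functions on $\de\Omega_\theta$ as functions of $y$. With $\theta'=\de_\alpha\theta$,
\begin{equation}\label{normal}
\mathrm d\mathcal H^1=j\dd\alpha,\qquad j=\sqrt{(1+\theta)^2+\theta'^2},\qquad n=\frac{(1+\theta)y-\theta'y^\perp}{j}.
\end{equation}
Throughout, $\|\theta\|=\|\theta\|_{H^{7/2}(\de B)}$ is small. The operator $|D|$ multiplies the $k$th Fourier mode by $|k|$, and $P$ removes the modes $|k|\le1$. Implicit constants do not depend on $\eps$, $\theta$ or $W$.

From now on $\eps$ is small and may have either sign, $e$ is a unit vector near $e_1$, and
\[
r=1+\eps\,e\cdot x,\qquad h=\kappa+\eps\,\frac{n\cdot e}r .
\]
The original problem has $e=e_1$. All constructions below are \emph{equivariant}: they commute with applying a rotation or reflection to $\Omega_\theta$ and to all vector parameters at once.

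\subsection{Pulling back to a fixed domain}

Let $U$ be $B$ or $A$. We use the following standard facts \cite{Adams,LM}. The spaces $H^l(U)$, $l\ge2$, and $H^l(\de B)$, $l>\frac12$, are Banach algebras. Hence products, as well as reciprocals and square roots near $1$, are smooth operations in them. We have $H^4(U)\subset C^2(\overline U)$ and $H^{7/2}(\de B)\subset C^2(\de B)$. The map
\begin{equation}\label{dir}
H^4(U)\ni v\mapsto(-\Delta v,v|_{\de U})\in H^2(U)\times H^{7/2}(\de U)
\end{equation}
is an isomorphism. Finally, isomorphisms between Banach spaces form an open set, on which inversion is smooth.

Fix a bounded linear extension $\theta\mapsto\Theta\in H^4(\R^2)$ with $\Theta=0$ for $|x|\ge\frac32$. By averaging over $O(2)$ we make it equivariant. Then $X(x)=(1+\Theta(x))x$ is a $C^2$ diffeomorphism that maps $B$ to $\Omega_\theta$ and $A$ to $A_\theta$. For $v=u\circ X$,
\begin{align*}
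(Lu)\circ X&=-\frac1{\det DX}\Div\Big(\frac{\det DX}{r\circ X}\,DX^{-1}DX^{-T}\nabla v\Big),\\
r^{-1}\de_nu&=\frac{n\cdot DX^{-T}\nabla v}{r\circ X}\Big|_{\de B}.
\end{align*}
By \eqref{normal} and the algebra property, the right-hand sides are bounded operators from $H^4(U)$ to $H^2(U)$ and to $H^{5/2}(\de B)$, respectively, and they depend smoothly on $(\theta,\eps,e)$. We always solve for $u$ in the class $u\circ X\in H^4(U)$.

\section{Geometric quantities}

Let $\mathcal V(\theta)=\big(|\Omega_\theta|-\pi,\int_{\Omega_\theta}x\dd x\big)$, so that \eqref{norm} means $\mathcal V(\theta)=0$.

\begin{lemma}\label{geo}
The maps $(\theta,\eps,e)\mapsto h\in H^{3/2}(\de B)$ and $\theta\mapsto\mathcal V(\theta)$ are smooth, and
\begin{align*}
h&=1+\eps\,e\cdot y+(|D|^2-1)\theta+O(\|\theta\|^2+\eps^2),\\
\mathcal V(\theta)&=\int_0^{2\pi}(\theta,\theta y)\dd\alpha+O(\|\theta\|^2).
\end{align*}
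Furthermore,
\begin{equation}\label{closed}
\int_{\de\Omega_\theta}n\dH=\int_{\de\Omega_\theta}\kappa n\dH=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from \eqref{normal} and the formulas
\[
\kappa=\frac{(1+\theta)^2+2\theta'^2-(1+\theta)\theta''}{j^3},\qquad
\mathcal V=\int_0^{2\pi}\Big(\frac{(1+\theta)^2-1}2,\frac{(1+\theta)^3}3y\Big)\dd\alpha .
\]
Both integrands in \eqref{closed} are arc-length derivatives along a closed curve.
\end{proof}

\section{The interior problem}

\begin{proposition}\label{inner}
For small $(\theta,\eps)$, problem \eqref{int} has exactly one solution. The function $\lambda\in H^{5/2}(\de B)$ depends smoothly on $(\theta,\eps,e)$, and
\[
\lambda=-2-\frac\eps2\,e\cdot y+2(|D|-1)\theta+O(\|\theta\|^2+\eps^2).
\]
\end{proposition}

\begin{proof}
After pulling back, the problem is a smooth perturbation of \eqref{dir}. This gives existence and smooth dependence. Uniqueness follows from the maximum principle.

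Let $\theta=0$. Since $rL=-\Delta+\eps r^{-1}e\cdot\nabla$, the function $(1-|x|^2)(1+\frac54\eps\,e\cdot x)$ solves \eqref{int} in $B$ up to $O(\eps^2)$. Hence $\lambda=-2-\frac\eps2e\cdot y+O(\eps^2)$.

Now let $\eps=0$, and let $f$ be a linear combination of $\cos k\alpha$ and $\sin k\alpha$, where $k\ge0$. The polynomial
\[
\varphi=1-|x|^2+2t|x|^kf(x/|x|)
\]
satisfies $-\Delta\varphi=4$. For small $t$ it vanishes on a curve $\de\Omega_{\theta_t}$, where $\theta_t=tf+O(t^2)$ is smooth in $(t,\alpha)$. It therefore solves \eqref{int} in $\Omega_{\theta_t}$, and $\lambda=-2+2t(k-1)f+O(t^2)$. Such functions $f$ span a dense subspace of $H^{7/2}(\de B)$, so this identifies the derivative in $\theta$.
\end{proof}

\section{The exterior problem}

The result of this section expresses $\mu$ as a smooth function of $(\theta,\eps,e)$ and two further variables. The number $\eta$ stands for $\eps\Lambda$, and the vector $s$ for a renormalised speed.

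\begin{proposition}\label{outer}
There is a smooth equivariant map
\[
(\theta,\eps,\eta,e,s)\mapsto(\mu,c)\in H^{5/2}(\de B)\times\R,
\]
defined for small $(\theta,\eps,\eta)$ and all $s\in\R^2$ and affine in $s$, with the following properties.
\begin{enumerate}
\item[(a)] If $\theta=0$ and $\eps=0$, then $\mu=\frac1{2\pi}+2s\cdot y$ and $c=0$. Near the origin,
\[
\mu=\frac1{2\pi}+\Big(2s-\frac{\eps}{4\pi}e\Big)\cdot y+\frac1{2\pi}(|D|-1)\theta+O(\|\theta\|^2+\eps^2+\eta^2+|s|^2).
\]
\item[(b)] Let $\eps>0$ and $\theta$ be small, and let $W\in\R$ be arbitrary. Then \eqref{ext}--\eqref{far} has exactly one solution $(\vout,\gamma)$. Its sheet strength is the value of $\mu$ at
\begin{equation}\label{phys}
\eta=\eps\Lambda,\qquad e=e_1,\qquad s=\eps\Big(W-\frac{\Lambda-1}{4\pi}\Big)e_1,
\end{equation}
and
\begin{equation}\label{gamma}
\gamma=\frac{\Lambda-2}{2\pi}-\frac W2-c+\frac{\Lambda-1}{8\pi}\int_{\de\Omega_\theta}(r^2-1)\mu\dH .
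\end{equation}
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{proofouter}, after two lemmas.

\subsection{The Green's function}

For $\eps>0$, write $\tilde r=r(\tilde x)$, $q=\sqrt{r\tilde r}$ and $t=\eps^2|x-\tilde x|^2/q^2$. The stream function of a circular vortex filament,
\[
K(x,\tilde x)=\frac q{2\pi}F(t),\qquad F(t)=\int_0^\pi\frac{\cos\phi\dd\phi}{\sqrt{t+2-2\cos\phi}},
\]
satisfies $LK(\cdot,\tilde x)=\delta_{\tilde x}$; see \cite[Art.~161]{Lamb} or \cite{FS}. An integration by parts in $\phi$ gives
\begin{equation}\label{decay}
K(x,\tilde x)=\frac{r^2\tilde r^2}{2\pi}\int_0^\pi\frac{\sin^2\phi\dd\phi}{\big(\eps^2|x-\tilde x|^2+2r\tilde r(1-\cos\phi)\big)^{3/2}} .
\end{equation}
In terms of the complete elliptic integrals of modulus $k=2/\sqrt{4+t}$, one has $F=(\frac2k-k)\mathbf K-\frac2k\mathbf E$. With $k'^2=1-k^2$, each of the functions $\mathbf K-\log(4/k')$ and $\mathbf E-1$ has the form $g_1(k'^2)\log k'+g_2(k'^2)$, where $g_1,g_2$ are analytic near $0$ and vanish at $0$ \cite[(19.12.1), (19.12.2)]{DLMF}. Since $k'^2=t/(4+t)$, it follows that
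\begin{equation}\label{F}
F(t)=f_1(t)\log\frac8{\sqrt t}+f_2(t),\qquad f_1(0)=1,\quad f_2(0)=-2,
\end{equation}
with $f_1,f_2$ analytic near $0$.

\begin{lemma}\label{kernel}
There are equivariant smooth functions $N_1,N_2$ of $(\eps,e,x,\tilde x)$, defined for small $|\eps|$ and $x\ne\tilde x$ in $\overline{B_2}$, such that the kernel
\[
N(x,\tilde x):=-\frac1{2\pi}\Big(1+\frac\eps2\,e\cdot(x+\tilde x)\Big)\log|x-\tilde x|+\eps\eta N_1+\eps^2N_2
\]
satisfies
\begin{equation}\label{NK}
N=K-\frac{\Lambda-1}{8\pi}(r^2+\tilde r^2)-\frac{\Lambda-3}{4\pi}\qquad\text{if }\eps>0\text{ and }\eta=\eps\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F},
\[
2\pi K=\Lambda\,qf_1(t)+q\Big(f_1(t)\log\frac q{|x-\tilde x|}+f_2(t)\Big).
\]
Apart from the factor $\Lambda$, everything here is smooth across $\eps=0$. Put $a=\frac12e\cdot(x+\tilde x)$. Up to $\eps^2$ times smooth functions, we have $q=1+\eps a$, $\log q=\eps a$, $t=0$ and $r^2+\tilde r^2=2+4\eps a$. Thus, up to $\eps^2\Lambda$ and $\eps^2$ times smooth functions,
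\[
2\pi K=\Lambda-2+(\Lambda-1)\eps a-(1+\eps a)\log|x-\tilde x|,
\]
and the terms subtracted in \eqref{NK} cancel $\Lambda-2+(\Lambda-1)\eps a$.
\end{proof}

\subsection{A problem on an annulus}

Write $\mathcal N\mu(x)=\int_{\de\Omega_\theta}N(x,\tilde x)\mu(\tilde x)\dH(\tilde x)$, and define $\mathcal K\mu$ from $K$ in the same way. Let
\[
g(x)=(s\cdot x)\Big(1+\frac\eps2\,e\cdot x\Big).
\]
We seek a function $u$ on $A_\theta$ and a constant $c$ such that, with $\mu:=-r^{-1}\de_nu$ on $\de\Omega_\theta$,
\begin{equation}\label{ann}
\begin{gathered}
Lu=0\ \text{ in }A_\theta,\qquad u=0\ \text{ on }\de\Omega_\theta,\\
u=\mathcal N\mu+c-g\ \text{ on }\de B_2,\qquad \int_{\de\Omega_\theta}\mu\dH=1 .
\end{gathered}
\end{equation}
The next lemma shows that agreement on $\de B_2$ propagates inwards.

\begin{lemma}\label{glue}
Let $u\in C^2(\overline{A_\theta})$ satisfy the first line of \eqref{ann}. Let $v\in C(\overline{B_2})$ satisfy $Lv=\mu\,\mathcal H^1|_{\de\Omega_\theta}$ in the sense of distributions in $B_2$, and let $v=u$ on $\de B_2$. Then $v=u$ in $A_\theta$ and $v=0$ in $\overline{\Omega_\theta}$.
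\end{lemma}

\begin{proof}
Extend $u$ by zero to $\Omega_\theta$. By Green's formula, $Lu=\mu\,\mathcal H^1|_{\de\Omega_\theta}$ in $B_2$. Hence $L(u-v)=0$ in $B_2$, and $u-v$ is smooth there by interior regularity. It vanishes by the maximum principle.
\end{proof}

We apply the lemma to single layer potentials with bounded density. These are continuous, since the kernels have only a logarithmic singularity.

\subsection{Proof of Proposition \ref{outer}}\label{proofouter}

\textbf{Step 1. Solvability of \eqref{ann}.}
After pulling back, \eqref{ann} reads $T(u,c)=(0,-g,1)$, where
\begin{gather*}
T:\{u\in H^4(A):u|_{\de B}=0\}\times\R\to H^2(A)\times H^{7/2}(\de B_2)\times\R,\\
T(u,c)=\Big(Lu,\ (u-\mathcal N\mu-c)|_{\de B_2},\ \int_{\de\Omega_\theta}\mu\dH\Big).
\end{gather*}
The curves $\de B_2$ and $\de\Omega_\theta$ are at distance at least $\frac12$. Therefore $\mu\mapsto\mathcal N\mu|_{\de B_2}$ is bounded from $L^1(\de B)$ to every $C^l(\de B_2)$ and depends smoothly on $(\theta,\eps,\eta,e)$. In particular, $T$ depends smoothly on these variables.

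At $(\theta,\eps,\eta)=0$, the operator $T$ is a compact perturbation of the isomorphism $(u,c)\mapsto(-\Delta u,u|_{\de B_2},c)$, so it is Fredholm of index zero. Suppose that $T(u,c)=0$. Here $N=-\frac1{2\pi}\log|x-\tilde x|$ and $\mu$ has integral zero, so $v=\mathcal N\mu+c$ is bounded and harmonic outside $B$. By Lemma \ref{glue}, $v$ vanishes on $\overline B$ and equals $u$ in $A$. A bounded harmonic function on a planar exterior domain is determined by its boundary values. Thus $v=0$, and consequently $u=0$, $\mu=0$ and $c=0$.

It follows that $T$ is invertible for small $(\theta,\eps,\eta)$. This defines $(\mu,c)$ as a smooth equivariant map, which is affine in $s$.

\medskip\noindent
\textbf{Step 2. The case $\eps=0$.}
Now \eqref{ann} does not involve $\eta$ or $e$. By Lemma \ref{glue}, $\mathcal N\mu+c-s\cdot x$ is a harmonic extension of $u$ to the whole exterior of $\Omega_\theta$. It vanishes on $\de\Omega_\theta$, and
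\[
u=-\frac1{2\pi}\log|x|-s\cdot x+c+o(1)\qquad\text{as }|x|\to\infty .
\]
These properties determine $u$ and $c$, again by uniqueness for the exterior Dirichlet problem. For $\theta=0$ we find
\[
u=-\frac1{2\pi}\log|x|-(s\cdot x)(1-|x|^{-2}),\qquad c=0,\qquad \mu=\frac1{2\pi}+2s\cdot y .
\]
Next take $s=0$ and $f$ as in the proof of Proposition \ref{inner}. The function
\[
u=-\frac1{2\pi}\big(\log|x|-t|x|^{-k}f(x/|x|)\big)
\]
vanishes on a curve $\de\Omega_{\theta_t}$ with $\theta_t=tf+O(t^2)$. It is therefore the solution for that domain, and $2\pi\mu=1+t(k-1)f+O(t^2)$. By density, this identifies the derivative in $\theta$.

\medskip\noindent
\textbf{Step 3. The derivative in $\eps$.}
Let $(\theta,\eta,s)=0$, and consider
\[
u=-\frac1{2\pi}\Big(1+\frac\eps2\,e\cdot x\Big)\log|x|,\qquad c=0 .
\]
Since $\Delta(x\log|x|)=2x/|x|^2$, we have $Lu=O(\eps^2)$. Moreover, $2\pi\mu=1-\frac\eps2e\cdot y+O(\eps^2)$, so that
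\[
N(x,y)\mu(y)=-\frac1{4\pi^2}\Big(1+\frac\eps2\,e\cdot x\Big)\log|x-y|+O(\eps^2)\qquad\text{for }|x|=2.
\]
The mean of $\log|x-y|$ over $y\in\de B$ is $\log|x|$. Hence $(u,c)$ solves \eqref{ann} up to $O(\eps^2)$, and by Step 1 it differs from the exact solution by $O(\eps^2)$. Together with Step 2, this proves (a).

\medskip\noindent
\textbf{Step 4. Existence in the half-plane.}
Assume \eqref{phys}, so that $g=\frac12\big(W-\frac{\Lambda-1}{4\pi}\big)(r^2-1)$. Define $\vout=\mathcal K\mu$, and define $\gamma$ by \eqref{gamma}. Since $\mu$ has integral one, \eqref{NK} gives
\[
v:=\mathcal N\mu+c-g=\vout-\frac W2r^2-\gamma .
\]
As $Lr^2=0$, Lemma \ref{glue} applies, and $v$ equals $u$ in $A_\theta$ and $0$ in $\overline{\Omega_\theta}$. Thus \eqref{ext} holds and the sheet strength is $\mu$. We also have $r^{-1}\de_n^+\vout=\eps Wn\cdot e_1-\mu$, so \eqref{circ} follows from \eqref{closed}.

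By \eqref{decay}, $\vout=r^2w$, where $w$ is smooth up to $\de\HH$ and satisfies $w=O(|x|^{-3})$ and $\nabla w=O(|x|^{-4})$ at infinity. This gives \eqref{far}.

\medskip\noindent
\textbf{Step 5. Uniqueness in the half-plane.}
Let $\psi$ be the difference of two solutions with the same $W$. It equals a constant $\psi_0$ on $\de\Omega_\theta$, and we may assume that $\psi_0\ge0$. Integrating $|\nabla\psi|=o(r)$ along horizontal lines, starting from $\de\HH$, we obtain $\psi=o(r^2)$ as $|x|\to\infty$. For each $a>0$ the functions $\pm\psi-ar^2$ are therefore non-positive near infinity and on $\de\HH$, and they are annihilated by $L$ off $\de\Omega_\theta$. The maximum principle and the limit $a\to0$ give $0\le\psi\le\psi_0$ in $\HH$.

If $\psi_0>0$, Hopf's lemma yields $\de_n^+\psi<0$ on all of $\de\Omega_\theta$. This is impossible, because both solutions satisfy \eqref{circ}. Hence $\psi_0=0$ and $\psi=0$, which completes the proof of (b). \qed

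\section{Proof of the main theorem}

\subsection{The functional}

Our parameters are $p=(\omega,b,\eta,e)$. The original problem corresponds to the curve $p_\eps$ given by
\begin{equation}\label{curve}
\omega=\frac1{1+\beta_\eps},\qquad b=\eps(1+\beta_\eps),\qquad \eta=\eps\Lambda,\qquad e=e_1 .
\end{equation}
By \eqref{beta}, $p_\eps$ tends to $p_0=(\omega_0,0,0,e_1)$, where $\omega_0\in[0,1)$ if $\beta>0$. If $\beta\equiv0$, we keep $\omega=\omega_0=1$ fixed throughout.

The unknowns are $\theta$ and a vector $\sigma\in\R^2$. For arbitrary $p$ near $p_0$ we set
\begin{equation}\label{subst}
\eps=\omega b,\qquad s=\sigma+\Big(\Big(\pi\rho+\frac1{8\pi}\Big)\omega b+\frac\pi2(1-\omega)b\Big)e,\qquad G=\rho\lambda^2-\mu^2,
\end{equation}
with $\lambda$ and $\mu$ from Propositions \ref{inner} and \ref{outer}. At $p=p_\eps$ we have $(1-\omega)b=\eps\beta_\eps$, and the formula for $s$ in \eqref{phys} is equivalent to
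\begin{equation}\label{sigma}
\sigma=\eps(W-W_*)e_1 .
\end{equation}
Define $\F(\theta,\sigma;p)=(\F_1,\F_2,\mathcal V(\theta))$ by
\[
\F_1=P\big(\omega G+(1-\omega)h\big),\qquad
\F_2=\int_{\de\Omega_\theta}\Big(G+(1-\omega)b\,\frac{n\cdot e}r\Big)n\dH .
\]
This is a smooth equivariant map with values in $PH^l(\de B)\times\R^2\times\R^3$. Here $l=\frac32$ if $\beta>0$, and $l=\frac52$ if $\beta\equiv0$.

\begin{lemma}\label{equiv}
Let $\eps>0$ and $\theta$ be small and let $W\in\R$. Let $\vin$, $\vout$ and $\gamma$ be given by Propositions \ref{inner} and \ref{outer}, and $\sigma$ by \eqref{sigma}. Then $\F(\theta,\sigma;p_\eps)=0$ if and only if \eqref{norm} holds and \eqref{jump} holds for some $\nu$.
\end{lemma}

\begin{proof}
Let $J=G+\beta_\eps h$. Then $\F_1=\omega PJ$, and \eqref{closed} gives $\F_2=\int_{\de\Omega_\theta}Jn\dH$. Both vanish if $J$ is constant. Conversely, $\F_1=0$ means that $J=\nu+a\cdot y$ for some $\nu\in\R$ and $a\in\R^2$. By \eqref{closed} and \eqref{normal}, $\F_2=\pi a+O(\|\theta\||a|)$. So $\F_2=0$ forces $a=0$.
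\end{proof}

\subsection{The implicit function theorem}

Fix $\omega$ and $e$, and let $\doteq$ denote equality up to quadratic terms in $(\theta,\sigma,b,\eta)$. Propositions \ref{inner} and \ref{outer} give
\begin{align*}
G&\doteq4\rho-\frac1{4\pi^2}-m(|D|-1)\theta+\Big(\Big(2\rho+\frac1{4\pi^2}\Big)\eps e-\frac2\pi s\Big)\cdot y\\
&=4\rho-\frac1{4\pi^2}-m(|D|-1)\theta-\Big(\frac2\pi\sigma+(1-\omega)be\Big)\cdot y .
\end{align*}
The constant does not contribute to $\F_2$, by \eqref{closed}, and $(|D|-1)\theta$ has no first modes. With Lemma \ref{geo} we obtain
\begin{equation}\label{lin}
\begin{gathered}
\F_1\doteq(|D|-1)\big((1-\omega)(|D|+1)-\omega m\big)P\theta,\\
\F_2\doteq-2\sigma,\qquad \mathcal V\doteq\int_0^{2\pi}(\theta,\theta y)\dd\alpha .
\end{gathered}
\end{equation}
Consider the symbol in the first line at $\omega=\omega_0$ and $|k|\ge2$. If $\beta>0$, it grows like $k^2$, and it has no zero because \eqref{beta} says that $m\omega_0/(1-\omega_0)\notin\{3,4,\dots\}$. If $\beta\equiv0$, it equals $-m(|k|-1)$. In both cases it defines an isomorphism from $PH^{7/2}$ to $PH^l$. The second line of \eqref{lin} determines $\sigma$ and the modes $|k|\le1$ of $\theta$. Hence $\de_{(\theta,\sigma)}\F(0,0;p_0)$ is an isomorphism.

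By the implicit function theorem, there are $\delta_1>0$ and a box around $p_0$ such that, for each $p$ in the box, $\F(\,\cdot\,;p)$ has exactly one zero with
\begin{equation}\label{ball}
\|\theta\|+|\sigma|<\delta_1 .
\end{equation}
This zero $(\theta_p,\sigma_p)$ depends smoothly on $p$. We take the box so small that $\de_{(\theta,\sigma)}\F$ is invertible at all these zeros.

\subsection{Regularity and asymptotic formulas}

\begin{lemma}\label{factor}
For $e=e_1$, the function $\theta_p$ is even in $\alpha$, and
\[
\theta_p(\alpha)=\omega b\,Z(\omega,b,\eta,\alpha),\qquad \sigma_p=\omega b\,z(\omega,b,\eta)\,e_1 .
\]
Here $Z$ and $z$ are smooth in all their variables and vanish for $b=\eta=0$.
\end{lemma}

\begin{proof}
The ball \eqref{ball} is invariant under $O(2)$, so $(\theta_p,\sigma_p)$ is equivariant by uniqueness. The reflection fixing $e_1$ shows that $\theta_p$ is even and that $\sigma_p$ is parallel to $e_1$. Rotation by a small angle $t$ gives
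\[
\theta_{(\omega,b,\eta,e_1)}(\alpha-t)=\theta_{(\omega,b,\eta,(\cos t,\sin t))}(\alpha).
\]
For fixed $\alpha$ the right-hand side is smooth in $(\omega,b,\eta,t)$, since point evaluation is bounded on $H^{7/2}(\de B)$. Thus $\theta_p(\alpha)$ is jointly smooth in $(\omega,b,\eta,\alpha)$.

Suppose next that $\omega b=0$, and evaluate $\F$ at $(\theta,\sigma)=0$. Then $\eps=0$, $h=1$, $s=\frac\pi2(1-\omega)be$ and
\[
G=4\rho-\Big(\frac1{2\pi}+2s\cdot y\Big)^2 .
\]
Either $\omega=0$ or $s=0$, so $\F_1=0$. Also $\F_2=-2s+\pi(1-\omega)be=0$. Hence $(\theta_p,\sigma_p)=0$ whenever $\omega b=0$. A smooth function on a box that vanishes on $\{\omega b=0\}$ is $\omega b$ times a smooth function, which defines $Z$ and $z$.

Finally, $b$ does not occur in \eqref{lin}. Differentiating $\F(\theta_p,\sigma_p;p)=0$ therefore gives $\de_b(\theta_p,\sigma_p)=0$ at $b=\eta=0$. So $Z$ and $z$ vanish there for $\omega\ne0$, and by continuity for all $\omega$.
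\end{proof}

Now let $p=p_\eps$, with $\eps$ so small that $p_\eps$ stays in a compact part of the box. Put
\[
\theta=\eps Z,\qquad W=W_*+z .
\]
By Lemma \ref{equiv}, this yields a solution of \eqref{int}--\eqref{norm}. Since $\theta$ is smooth, boundary regularity for the Dirichlet problem \cite[Theorem 6.19]{GT} shows that $\vin$ and $\vout$ are smooth up to $\de\Omega_\theta$.

We have $b+\eta\lesssim\E$. As $Z$ and $z$ vanish for $b=\eta=0$,
\[
|z|+\|Z\|_{H^k}+\|\de_\omega Z\|_{H^k}\lesssim_k\E,\qquad \|\de_bZ\|_{H^k}+\|\de_\eta Z\|_{H^k}\lesssim_k1 .
\]
By \eqref{beta}, the derivatives along the curve \eqref{curve} satisfy $\eps|\dot\omega|\lesssim1$, $\eps|\dot b|\lesssim b$ and $\eps|\dot\eta|\le\eta$. Therefore
\[
\de_\eps\theta=Z+\eps\dot\omega\,\de_\omega Z+\eps\dot b\,\de_bZ+\eps\dot\eta\,\de_\eta Z=O(\E)\quad\text{in }H^k(\de B).
\]
This proves part 2 of the theorem and the formula for $W$.

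Since $\|\theta\|\lesssim\eps$ and $|s|\lesssim\E$, we have
\[
c=O(\E),\qquad G=4\rho-\frac1{4\pi^2}+O(\E),\qquad h=1+O(\eps).
\]
The last term in \eqref{gamma} is $O(\eps\Lambda)$. Inserting $W=W_*+O(\E)$ into \eqref{gamma} gives the formula for $\gamma$, and $\nu=G+\beta_\eps h$ gives the one for $\nu$. This proves part 1.

\subsection{Uniqueness}

The solution just constructed satisfies the bound in part 3 for small $\eps$. Consider any solution with $(1+\beta_\eps)\|\theta\|^2\le\delta$. By Propositions \ref{inner} and \ref{outer} it is determined by $(\theta,W)$, and by Lemma \ref{equiv} the pair $(\theta,\sigma)$ is a zero of $\F(\,\cdot\,;p_\eps)$. It remains to show that this pair lies in the ball \eqref{ball}.

Put $d=\|\theta\|+\eps$. Since $\mu$ is affine in $s$ with smooth coefficients, Proposition \ref{outer}(a) gives $\mu=\frac1{2\pi}+2s\cdot y+O((1+|s|)d)$, however large $s$ is. Hence, uniformly on $\de B$,
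\begin{equation}\label{apriori}
G=4\rho-\Big(\frac1{2\pi}+2s\cdot y\Big)^2+O\big((1+|s|^2)d\big),\qquad h=1+O(d).
\end{equation}
Recall that $s$ is parallel to $e_1$. Testing \eqref{jump} with $\cos2\alpha$ yields $|s|^2\lesssim(1+|s|^2+\beta_\eps)d$. As $d$ is small, we get
\[
|s|^2\lesssim(1+\beta_\eps)d .
\]
Inserting \eqref{apriori} into $\F_2=0$, we then find
\[
|s|\lesssim b+(1+|s|^2)d\lesssim b+d+(1+\beta_\eps)d^2\lesssim b+\sqrt\delta .
\]
By \eqref{subst}, the same bound holds for $|\sigma|$. Since $b\to0$, inequality \eqref{ball} holds once $\delta$ and $\eps_0$ are small enough. Thus $(\theta,\sigma)=(\theta_{p_\eps},\sigma_{p_\eps})$, and Theorem \ref{main} is proved. \qed

\end{document}
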